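# Smooth twist maps with zero torsion on nearly all of an invariant disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florio and Le Calvez proved that every invariant disk of finite area of a conservative twist map contains a set of positive area with non-zero asymptotic torsion. They asked whether this set has full area. We show that the answer is no, even for $C^\infty$ standard-like maps, and that this set can occupy an arbitrarily small proportion of the disk. The same holds for Birkhoff instability annuli. In the positive direction, we extend their density theorem to all instability regions of finite area. For $C^2$ maps on bounded regions, we also prove the full-area statement on the set of positive Lyapunov exponent.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb A=\mathbb T\times\mathbb R$, and write $|X|$ for area. In this paper a *twist map* is an area-preserving $C^1$ diffeomorphism $f$ of $\mathbb A$, isotopic to the identity, with a lift $F$ such that $y\mapsto p_1F(x,y)$ is an increasing diffeomorphism of $\mathbb R$ for every $x$. Here $p_1$ is the first coordinate.

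Let $\theta_n(z)$ be the angle, in turns, through which the vertical vector at $z$ rotates during $n$ iterations, followed continuously along an isotopy. The *torsion* of $z$ is $\lim\theta_n(z)/n$, when the limit exists.

Let $\mathcal I(f)$ be the union of the essential invariant curves. By Birkhoff's theory [H, Ch. I], these curves are Lipschitz graphs and $\mathcal I(f)$ is closed. The components of its complement are the *instability regions*.

### Previous results

Cheng and Sun [CS] proved that if an exact twist map has no conjugate points, then $\mathbb A$ is partitioned into essential invariant curves. Florio and Le Calvez gave a new proof of this, and established the following.

* If $U$ is a periodic non-essential open set of finite area, the points of negative torsion are dense in $U$ and have positive area [FL, Theorem 1.1].
* Every bounded instability region contains a set of positive area with negative torsion [FL, Corollary 1.2].

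They asked whether, in the first statement, the points of non-zero torsion have full area in $U$ [FL, Question 1.1]. I know of no earlier answer in any regularity class.

The closest construction I know is due to Wang [W, Theorem 8]. It gives a smooth standard-like map without essential invariant curves that has an Aubry–Mather Cantor set of positive projected length. That set has no conjugate points, but it lies on a Lipschitz graph and so has zero area.

### New results

**Theorem A.** *Let $\varepsilon>0$.*

1. *There is $\varphi\in C^\infty(\mathbb T)$ with zero mean such that the exact twist map*
$$f_\varphi(x,y)=(x+y,\ y+\varphi(x+y))$$
*has an invariant open disk $U$ and a compact invariant set $K\subset U$ with*
$$1-\varepsilon<|K|\le|U|<1 .$$
*No orbit in $K$ has conjugate points, and every point of $K$ has zero torsion. Moreover, $f_\varphi$ has no essential invariant curve.*
2. *There is a $C^\infty$ exact twist map with a bounded essential instability region $Z$ in which the points of zero torsion have area greater than $(1-\varepsilon)|Z|$.*

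This answers the question of Florio and Le Calvez negatively. In neither of their statements can "positive area" be replaced by a universal positive proportion.

The translates $K+(0,k)$, $k\in\mathbb Z$, will be disjoint and invariant. So orbits without conjugate points can fill a proportion $1-\varepsilon$ of the whole annulus without there being a single essential invariant curve, in contrast with the theorem of Cheng and Sun.

The results of [FL] can nevertheless be strengthened in two ways.

**Theorem B.** *Let $f$ be a twist map and $U$ a periodic open set of finite area, essential or not.*

1. *The set $U\setminus\mathcal I(f)$ has an open dense subset in which almost every point has negative torsion.*
2. *If $f$ is $C^2$ and $U$ is bounded, then almost every point of $U$ with positive Lyapunov exponent has negative torsion.*

Part 1 applies in particular to bounded instability annuli, for which [FL] gives positive area but not density. The question for real-analytic maps is not settled here.

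### Idea of the construction

We nearly tile a square by thin parallelograms that are permuted by the dynamics. An orbit undergoes $N-1$ hyperbolic steps followed by one refocusing step. In suitable coordinates, these $N$ steps act between parallelograms as a quarter-turn.

The whole construction can then be repeated inside all the parallelograms at once. The perturbation required is exponentially small in $N$, but it varies on a scale that is only polynomially small. The iteration therefore converges in $C^\infty$.

Successive periodic approximation is in the spirit of Anosov and Katok [AK]. Locally affine forces and exponentially varying Jacobi fields also appear, in a different construction, in [W].

## 2. Jacobi fields and torsion

An orbit of $F$ is determined by its sequence $(x_t)_{t\in\mathbb Z}$ of first coordinates. A *Jacobi field* is the sequence $(J_t)$ of first components of an orbit of $DF$. Jacobi fields are the solutions of
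$$\alpha_tJ_{t+1}+\alpha_{t-1}J_{t-1}=q_tJ_t, \tag{1}$$
where $\alpha_t>0$ and $q_t$ are continuous functions of $f^t(z)\in\mathbb A$. Explicitly, if $Df(f^tz)=\begin{pmatrix}A_t&B_t\\ C_t&D_t\end{pmatrix}$, then $\alpha_t=1/B_t$ and $q_t=A_t/B_t+D_{t-1}/B_{t-1}$.

The Wronskian $\alpha_t(S_{t+1}J_t-S_tJ_{t+1})$ of two solutions is independent of $t$.

Let $S^i$ be the Jacobi field with $S^i_i=0$ and $S^i_{i+1}=1$. The set of points whose orbit has *no conjugate points* is
$$\mathcal G=\{z:\ S^i_t>0\text{ for all }t>i\}.$$
The Wronskian gives $\alpha_iS^j_i=-\alpha_jS^i_j$. Hence on $\mathcal G$ we also have $S^i_t<0$ for $t<i$.

**Lemma 1.**

1. *If the orbit of $z$ carries a positive Jacobi field, then $z\in\mathcal G$.*
2. *The set $\mathcal G$ is closed and invariant, and the torsion vanishes on it.*
3. *If $U$ is a periodic open set of finite area, almost every point of $U\setminus\mathcal G$ has negative torsion.*

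*Proof.* (1) If $J>0$, the Wronskian shows that $S^i_t/J_t$ is strictly increasing in $t$.

(2) The lifted action of $Df(z)$ on angles is increasing, commutes with translation by $\frac12$, and sends $0$ into $(-\frac12,0)$; see [FL, §1]. It therefore maps $(-\frac12,0)$ into $(-1,0)$, and $(-\infty,-\frac12]$ into $(-\infty,-\frac12)$.

Vectors with positive first component have angles in $(-\frac12,0)+\mathbb Z$. By induction, $z\in\mathcal G$ implies $\theta_n(z)\in(-\frac12,0)$ for all $n\ge1$, so the torsion is zero. It also follows that $z\notin\mathcal G$ if and only if $\theta_n(f^iz)<-\frac12$ for some $i$ and $n$. This is an open condition.

(3) Proposition 2.1 of [FL] states the following. If $\theta_n(z)<-\frac12$ for some $n$, and $z$ lies in an invariant open set of finite area, then almost every point near $z$ has negative torsion. Since torsion is constant along orbits, (3) follows from the description of $\mathbb A\setminus\mathcal G$ just given. ∎

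## 3. One step of the construction

For $\Phi:\mathbb R\to\mathbb R$, a *$\Phi$-orbit* is a sequence satisfying
$$x_{t+1}+x_{t-1}=\Phi(x_t).$$
Equivalently, $(x_t,x_{t+1})$ is an orbit of the area-preserving map
$$h_\Phi(x,y)=(y,\Phi(y)-x).$$
Its Jacobi equation is $J_{t+1}+J_{t-1}=\Phi'(x_t)J_t$. The map $h_0$ is a quarter-turn, and it preserves the square $Q=[-1,1]^2$. Let $\mathcal D$ be the space of smooth functions on $\mathbb R$ with compact support in $(-1,1)$.

Define $s_0=0$, $s_1=1$ and $s_{m+1}=3s_m-s_{m-1}$. By induction, $s_{m+1}\ge2s_m$ and $s_m^2-s_{m+1}s_{m-1}=1$. Also $3\nmid s_m$ for odd $m$. For a large prime $N$, put
$$b=s_N\ge2^{N-1},\qquad e=s_{N-1},\qquad c=2e/b\le 1 .$$
Then
$$e^2\equiv1\pmod b,\qquad 3\nmid b. \tag{2}$$

For a sequence $u=(u_k)$, define its interpolation $Eu$ by
$$(Eu)_{kN+m}=\frac{s_{N-m}u_k+s_mu_{k+1}}{b},\qquad 0\le m\le N .$$
The operator $E$ preserves positivity. It does not increase the sup norm, because $s_m+s_{N-m}\le b$. The sequence $v=Eu$ satisfies $v_{kN}=u_k$ and
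$$v_{t+1}+v_{t-1}=\begin{cases}3v_t,&N\nmid t,\\[2pt] c\,u_k+\dfrac{u_{k+1}+u_{k-1}}b,&t=kN.\end{cases} \tag{3}$$

**Proposition 2.** *There are constants $C$ and $C_k$, $k\ge0$, with the following property. For every sufficiently large prime $N$ there exist*

* *a function $\Phi_N\in\mathcal D$,*
* *a number $\rho\in[N^{-8},1]$,*
* *a finite set $\mathcal O$ of $\Phi_N$-orbits, invariant under the time shifts by $\pm N$,*

*such that (a)–(c) below hold. We write $I(x)=[x-\rho,x+\rho]$ and $\Sigma=\{a_0:a\in\mathcal O\}$.*

**(a)** *$\|\Phi_N\|_\infty\le N^{-2}$ and $\|\Phi_N^{(k)}\|_\infty\le C_kN^{8k}$.*

**(b)** *The intervals $I(\xi)$, $\xi\in\Sigma$, are pairwise disjoint, and $\Phi_N$ is affine with slope $c$ on each of them. If $a\in\mathcal O$ and $N\nmid t$, then $I(a_t)$ is disjoint from all these intervals, and $\Phi_N$ is affine with slope $3$ on it. All the intervals $I(a_t)$, $a\in\mathcal O$, $t\in\mathbb Z$, lie in $(-1,1)$.*

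**(c)** *For $a\in\mathcal O$ and $0\le m<N$, define the affine map*
$$L_{a,m}(u_0,u_1)=\big(a_m+\rho(Eu)_m,\ a_{m+1}+\rho(Eu)_{m+1}\big).$$
*The parallelograms $L_{a,m}(Q)$ lie in $Q$, are pairwise disjoint, and have total area at least $4(1-C/N)$.*

*Proof.* We work on $[-R,R]$, where $R=N^5$, and rescale at the end. Put $D=N^2$, and let $M$ be the power of $3$ in $[N^2,3N^2)$. By (2), we can choose an integer $\ell$ with
$$\ell b-2e\equiv-1\pmod M. \tag{4}$$

Write $[x]=\lfloor x+\frac12\rfloor$ and $\langle x\rangle=x-[x]$. Let $r(j)\in\{0,\dots,N-1\}$ be the residue of $2j$ modulo $N$. Define a discontinuous piecewise affine function by
$$P(x)=\begin{cases}D\,r(j)+3\langle x\rangle,&N\nmid j,\\[2pt] D\,r(j)+\big\langle \ell[Mx]/M\big\rangle+c\,\langle Mx\rangle/M,&N\mid j,\end{cases}\qquad\text{where } j=[x/D].$$
Then $|P|\le DN$. We shall find many $P$-orbits of the form $Dj_t+w_t$. The integer sequence $j$ will serve as a clock of period $N$.

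**Step 1: a non-resonance bound.** Suppose that $v_{t+1}+v_{t-1}=g_t$, where $g$ is $T$-periodic, $4\nmid T$ and $|g_t|\le G$. We claim that
$$\sup_t|v_t|\le\max(|v_0|,|v_1|)+4TG. \tag{5}$$

Each step $(v_{t-1},v_t)\mapsto(v_t,v_{t+1})$ is a quarter-turn followed by translation by $(0,g_t)$. The composition of $T$ steps is therefore a rotation about some point, through a non-trivial multiple of $\pi/2$. Its fourth power is the identity, so $v$ is $4T$-periodic. Each step increases the sup norm of the pair by at most $G$, which gives (5).

**Step 2: the clock.** Let $\mathcal J$ be the set of integer sequences such that
$$j_{t+1}+j_{t-1}=r(j_t),\qquad N\mid j_0,\qquad N\nmid j_1,\qquad \sup_t|j_t|\le N^3-2 .$$
The first three conditions give $j_t\equiv tj_1\pmod N$. Hence $r(j_t)$ is $N$-periodic and, since $N$ is prime,
$$N\mid j_t\iff N\mid t .$$
The set $\mathcal J$ is invariant under the shifts by $\pm N$. By (5), the last condition in its definition is automatic when $|j_0|,|j_1|\le N^3-5N^2$. Therefore
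$$\#\mathcal J\ge4N^5\,(1-O(1/N)). \tag{6}$$

**Step 3: the fine variable.** Consider real sequences with $w_0\in\frac1M\mathbb Z$, $w_1\in\frac1{Mb}\mathbb Z$ and
$$w_{t+1}+w_{t-1}=\begin{cases}3\langle w_t\rangle,&N\nmid t,\\ \langle\ell w_t\rangle,&N\mid t.\end{cases} \tag{7}$$
Modulo $1$, this is a linear recurrence with integer coefficients. Thus $(w_t,w_{t+1})\equiv A_t(w_0,w_1)$ modulo $\mathbb Z^2$, where $A_t\in SL_2(\mathbb Z)$, $A_{t+N}=A_tA$, and
$$A=A_N=\begin{pmatrix}-e&b\\ s_{N-2}-\ell e&\ \ell b-e\end{pmatrix}.$$

The initial conditions modulo $\mathbb Z^2$ form the group $\Gamma=(\frac1M\mathbb Z\times\frac1{Mb}\mathbb Z)/\mathbb Z^2$, of order $M^2b$. Since $M$ and $b$ are coprime,
$$\Gamma=\Gamma_1\oplus\Gamma_2,\qquad \Gamma_1=(\tfrac1M\mathbb Z/\mathbb Z)^2,\qquad \Gamma_2=\{0\}\times(\tfrac1b\mathbb Z/\mathbb Z).$$
The matrix $A$ preserves both summands:

* On $\Gamma_1$, (4) and the Cayley–Hamilton theorem give $A^2+A+1=0$. Hence $A^3=1$ there.
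* On $\Gamma_2$, $A$ is multiplication by $-e$. Hence $A^2=1$ there, by (2).

So $A\Gamma=\Gamma$ and $A^6=1$ on $\Gamma$. Consequently $w_{kN}\in\frac1M\mathbb Z$ for all $k$, and $w_t \bmod 1$ is $6N$-periodic. This short period is the key point, since $\Gamma$ itself is exponentially large.

Let $\mathcal W$ be the set of these sequences that satisfy, for all $t$,
$$|w_t|\le D/2-1\qquad\text{and}\qquad|\langle w_t\rangle|\le\tfrac12-\tfrac1M. \tag{8}$$
It is invariant under the shifts by $\pm N$. We now count its elements.

For fixed $t$, the map $(w_0,w_1)\mapsto w_t\bmod1$ is a homomorphism $\Gamma\to\mathbb T$. Its image contains $\frac1M\mathbb Z/\mathbb Z$, because $A_t\Gamma_1=\Gamma_1$. So the second inequality in (8) fails at time $t$ for a proportion at most $2/M$ of $\Gamma$. By periodicity, it holds at all times for a proportion at least $1-12N/M\ge1-12/N$.

The right side of (7) is $6N$-periodic and bounded by $3/2$, and $4\nmid6N$. By (5), the first inequality in (8) holds whenever $|w_0|,|w_1|\le D/2-37N$. Every class in $\Gamma$ has at least $(D-74N)^2$ such representatives. Hence
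$$\#\mathcal W\ge D^2M^2b\,(1-O(1/N)). \tag{9}$$

**Step 4: smoothing.** For $(j,w)\in\mathcal J\times\mathcal W$, put $\tilde a_t=Dj_t+w_t$. Then
$$[\tilde a_t/D]=j_t,\qquad \langle\tilde a_t\rangle=\langle w_t\rangle,\qquad |\tilde a_t|\le R-D,$$
and $M\tilde a_t\in\mathbb Z$ when $N\mid t$. It follows that $\tilde a$ is a $P$-orbit, and that it determines $(j,w)$.

By (8), on the open interval of radius $\frac1{2M}$ about $\tilde a_t$ we have $[x/D]=j_t$, and $P$ is affine there. Its slope is $c$ if $N\mid t$, and $3$ otherwise.

Fix a smooth even probability density supported in $(-1,1)$, and rescale it to $(-\eta,\eta)$, where $\eta=\frac1{2MN}$. Let $\tilde P$ be its convolution with $P\cdot\mathbf 1_{[-R+1,R-1]}$. Convolution with an even density preserves affine functions. So $\tilde P=P$ within distance $\frac1{2M}-\eta$ of each $\tilde a_t$. Define
$$\Phi_N(x)=\frac{\tilde P(Rx)}R,\qquad \rho=\frac{1-1/N}{2MR},\qquad \mathcal O=\{\tilde a/R:\ (j,w)\in\mathcal J\times\mathcal W\}.$$

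We have $\rho\ge N^{-8}$ for $N\ge7$. Part (a) follows from $|P|/R\le N^{-2}$ and $R/\eta\le6N^8$.

In (b), only the disjointness remains to be checked. The intervals $I(\xi)$ are pairwise disjoint because $\Sigma\subset\frac1{MR}\mathbb Z$ and $2\rho<\frac1{MR}$. The integer $[Rx/D]$ is divisible by $N$ on each of them, but not on $I(a_t)$ when $N\nmid t$.

**Step 5: the parallelograms.** They lie in $Q$ by (b). Put $h=h_{\Phi_N}$. By (3) and (b), we have $L_{a,m}=h^m\circ L_{a,0}$ on $Q$.

In the coordinates $(x_0,\ bx_1-ex_0)$, the set $L_{a,0}(Q)$ is an axis-parallel square of side $2\rho$, centred at a point of $\frac1{MR}\mathbb Z^2$. Different orbits $a$ give different centres. So these sets are pairwise disjoint, and each has area $4\rho^2/b$ in the original coordinates. The same is true of their images under $h^m$.

Suppose that $L_{a,m}(Q)$ met $L_{a',m'}(Q)$ with $m<m'$. Applying $h^{-m}$ and taking first coordinates, we would find that $I(a_0)$ meets $I(a'_{m'-m})$. This contradicts (b).

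Finally, by (6) and (9), the total area is
$$N\cdot\#\mathcal J\cdot\#\mathcal W\cdot\frac{4\rho^2}b\ \ge\ \frac{4N^6D^2}{R^2}\,(1-O(1/N))=4\,(1-O(1/N)).\qquad∎$$

## 4. Iterating the step

**Proposition 3.** *For every $\kappa>0$ there are a function $\Psi\in C^\infty(\mathbb R)$ and a compact $h_\Psi$-invariant set $K_0\subset Q$ such that:*

* *$\Psi$ vanishes outside $[-1,1]$, and $\|\Psi\|_\infty\le\kappa$;*
* *$|K_0|\ge4(1-\kappa)$;*
* *every orbit in $K_0$ carries a positive Jacobi field.*

*Proof.* With the data of Proposition 2, define for $\Psi\in\mathcal D$ and $X\subset Q$
$$\mathcal R\Psi(x)=\Phi_N(x)+\frac\rho b\sum_{\xi\in\Sigma}\Psi\Big(\frac{x-\xi}\rho\Big),\qquad \mathcal RX=\bigcup_{a,m}L_{a,m}(X).$$
Then $\mathcal R\Psi\in\mathcal D$ and $\mathcal RX\subset Q$. For compact $X$ we have $|\mathcal RX|\ge(1-C/N)|X|$. The terms of the sum have disjoint supports, so
$$\|(\mathcal R\Psi-\mathcal R\tilde\Psi)^{(k)}\|_\infty\le\frac{N^{8k}}b\,\|(\Psi-\tilde\Psi)^{(k)}\|_\infty. \tag{10}$$

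Let $u$ be a $\Psi$-orbit with values in $[-1,1]$, and let $a\in\mathcal O$. By (3) and (b), the sequence $x=a+\rho Eu$ is an $\mathcal R\Psi$-orbit, and
$$(\mathcal R\Psi)'(x_t)=\begin{cases}3,&N\nmid t,\\ c+\Psi'(u_k)/b,&t=kN.\end{cases} \tag{11}$$

Call a pair $(\Psi,X)$ *$\delta$-good* if $X\subset Q$ is compact and $h_\Psi$-invariant, and every orbit $(x_t)$ in $X$ admits a positive sequence $J$ with
$$|J_{t+1}+J_{t-1}-\Psi'(x_t)J_t|\le\delta J_t\qquad\text{for all }t.$$

We claim that if $(\Psi,X)$ is $\delta$-good, then $(\mathcal R\Psi,\mathcal RX)$ is $(\delta/b)$-good. Since $\mathcal O$ is invariant under the shifts by $\pm N$, the set $\mathcal RX$ is exactly the union of the orbits $a+\rho Eu$, with $a\in\mathcal O$ and $u$ an orbit in $X$. So it is invariant. If $J$ is a suitable sequence for $u$, then (3) and (11) show that $EJ$ is suitable for $a+\rho Eu$, with $\delta/b$ in place of $\delta$. This proves the claim.

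The pair $(0,Q)$ is $2$-good, with $J\equiv1$. Fix a large integer $n_0$. By Bertrand's postulate, choose primes $N_n\in(2^{n+n_0},2^{n+n_0+1})$ for $n\ge1$, with corresponding $\mathcal R_n$ and $b_n$. Put
$$\Psi_n=\mathcal R_1\cdots\mathcal R_n0,\qquad X_n=\mathcal R_1\cdots\mathcal R_nQ .$$
The pair $(\Psi_n,X_n)$ is $2/(b_1\cdots b_n)$-good.

By (10) and (a),
$$\|(\Psi_{n+1}-\Psi_n)^{(k)}\|_\infty\le C_k\frac{(N_1\cdots N_{n+1})^{8k}}{b_1\cdots b_n}\le C_k\,2^{\,8k(n+1)(n+n_0+2)\,-\,2^{n+n_0}} .$$
This is summable in $n$ for every $k$. Hence $\Psi_n$ converges in $C^\infty$ to a function $\Psi$ vanishing outside $[-1,1]$. The first bound in (a) gives $\|\Psi\|_\infty\le\sum_nN_n^{-2}$.

The compact sets $X_n$ decrease to a set $K_0$ with
$$|K_0|\ge4\prod_n(1-C/N_n)\ge4(1-C2^{-n_0}).$$
For large $n_0$, the first two assertions of the proposition follow.

Let $z\in K_0$. For each $t\in\mathbb Z$, the points $h_{\Psi_n}^t(z)\in X_n$ converge to $h^t_\Psi(z)$, which therefore lies in $K_0$. So $K_0$ is invariant.

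Let $J^n$ be the positive sequence attached to the $\Psi_n$-orbit of $z$, normalized by $J_0^n=1$. Positivity gives
$$J^n_{t\pm1}\le\big(2+\sup_m\|\Psi_m'\|_\infty\big)J^n_t .$$
So for each $t$, the numbers $J_t^n$ stay between two positive constants. A diagonal subsequence converges to a positive Jacobi field along the $\Psi$-orbit of $z$. ∎

## 5. The invariant disk and the proof of Theorem A

The function $\Psi$ is small in $C^0$ but not in $C^1$, so KAM theory does not provide a surrounding invariant curve. We construct one directly. We use McMillan's observation [Mc] that the involution $(x,y)\mapsto(x,\Phi(x)-y)$ exchanges the graphs of two functions whose sum is $\Phi$.

**Lemma 4.** *For every $\delta>0$ there is $\kappa>0$ with the following property. Let $\Psi\in C^\infty(\mathbb R)$ vanish outside $[-1,1]$ and satisfy $\|\Psi\|_\infty\le\kappa$. Then there is $\Phi\in C^\infty(\mathbb R)$, equal to $\Psi$ on $[-1,1]$ and constant near $1+\delta$, such that $h_\Phi$ has an invariant open disk $U_0$ with*
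$$Q\subset U_0\subset(-1-2\delta,1+2\delta)^2 .$$

*Proof.* Put $\beta=1+\delta$, $\beta'=1+\delta/2$ and $\sigma(x,y)=(y,x)$.

**A reference curve.** Round the corners of the boundary of $[-\beta,\beta]^2$, keeping all the symmetries of the square. Use small arcs that join the sides in a $C^\infty$ way and have finite non-zero slope away from their endpoints.

Next modify the lower right arc. Translate a short end piece, adjacent to the right side, upward by $2\tau$, and interpolate smoothly in the middle of the arc. This shortens the right side by $2\tau$. For small $\tau>0$, the slope in the interior of the arc remains finite and non-zero. Make the $\sigma$-symmetric modification to the upper left arc. We also require $1+2\tau<\beta'$.

The result is a $\sigma$-invariant Jordan curve. It consists of two vertical segments and the graphs of two smooth functions $g_-<g_+$ on $(-\beta,\beta)$, with the following properties:

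* $g_\pm=\pm\beta$ on $[-\beta',\beta']$;
* $g_++g_-=2\tau$ near $\beta$, and the right segment is symmetric about height $\tau$;
* $g_++g_-=0$ near $-\beta$, and the left segment is symmetric about height $0$.

Extend $g_++g_-$ to $\mathbb R$ by these constants. None of these choices depends on $\Psi$.

**Splitting $\Psi$.** Put
$$G(x)=\Psi(x)-\Psi(2\tau-x),\qquad u(x)=\sum_{k\ge0}G(x-2k\tau),\qquad v(x)=\tfrac12\big(u(x)+u(-x)\big).$$
The sum is locally finite, and the number of its non-zero terms is bounded in terms of $\tau$.

We have $u(x)-u(x-2\tau)=G(x)$. Since $G(2\tau-x)=-G(x)$, the function $x\mapsto u(-x)$ satisfies the same equation, and hence so does $v$. As $v$ is even, this says that $\Psi-v$ is symmetric about $\tau$.

Take a smooth even cutoff $\chi$, equal to $1$ on $[-1-\tau,1+\tau]$ and supported in $(-\beta'+\tau,\beta'-\tau)$. Define
$$\psi_-=\chi v,\qquad \psi_+=\chi(\cdot-\tau)\,(\Psi-v).$$
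Both functions are supported in $(-\beta',\beta')$ and have sup norm $O(\kappa)$. The function $\psi_-$ is even, $\psi_+$ is symmetric about $\tau$, and $\psi_++\psi_-=\Psi$ on $[-1,1]$.

**The invariant curve.** In the reference curve, replace the segments $[-\beta',\beta']\times\{\pm\beta\}$ by the graphs $y=\pm\beta+\psi_\pm(x)$. Replace their mirror images by the graphs $x=\pm\beta+\psi_\pm(y)$. For small $\kappa$, we obtain a $\sigma$-invariant Jordan curve $\mathcal C\subset(-1-2\delta,1+2\delta)^2$ that surrounds $Q$. Put
$$\Phi=g_++g_-+\psi_++\psi_-,\qquad \iota(x,y)=(x,\Phi(x)-y).$$

The involution $\iota$ exchanges the top and bottom parts of $\mathcal C$, which are the graphs of $g_\pm+\psi_\pm$ over $(-\beta,\beta)$. For small $\kappa$, the right side of $\mathcal C$ lies in the region where $\Phi(x)=2\tau$. There $\iota$ is the reflection $y\mapsto2\tau-y$, which preserves that side. Likewise the left side lies where $\Phi(x)=0$, and it is preserved.

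Thus $h_\Phi=\iota\circ\sigma$ preserves $\mathcal C$, and hence the disk $U_0$ that it bounds. ∎

**Proof of Theorem A(1).** Choose $\delta>0$ with $(1-\delta)/(1+3\delta)^2>1-\varepsilon$. Take $\kappa\le\delta$ as in Lemma 4. Take $\Psi$ and $K_0$ from Proposition 3, and then $\Phi$ and $U_0$ from Lemma 4.

Put $\lambda=2(1+3\delta)$. Since $(1+2\delta)/\lambda<\frac12$, there is a function $\varphi\in C^\infty(\mathbb T)$ with zero mean such that
$$2x+\varphi(x)=\Phi(\lambda x)/\lambda\qquad\text{for }|x|\le(1+2\delta)/\lambda .$$

The area-preserving change of variables $(x,y)\mapsto(x,x+y)$ conjugates the lift of $f_\varphi$ to $h_{2\,\mathrm{id}+\varphi}$. Pull back $U_0/\lambda$ and $K_0/\lambda$ by it, and project to $\mathbb A$. This gives an invariant disk $U$ and a compact invariant set $K\subset U$, with
$$|U|<1,\qquad |K|\ge4(1-\delta)/\lambda^2>1-\varepsilon .$$
Rescaling does not change the Jacobi equation. So by Lemma 1, $K\subset\mathcal G$ and the torsion vanishes on $K$.

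Note that $U\subset\{|x|<\frac12,\ |x+y|<\frac12\}$. Hence $|y|<1$ on $U$, and the translates $U+(0,k)$ are disjoint. They are invariant because $f_\varphi$ commutes with integer vertical translations.

To exclude essential invariant curves we use the classical identity of Herman and Mather [H, Ma]. Such a curve would be the graph of a continuous function $\psi$. Then $g=\mathrm{id}+\psi$ would be an increasing homeomorphism of $\mathbb R$ satisfying
$$g+g^{-1}=2\,\mathrm{id}+\varphi .$$
The left side is strictly increasing. The right side is constant near $(1+\delta)/\lambda$, a contradiction. ∎

**Proof of Theorem A(2).** Let $V$ be a periodic primitive of $\varphi$. For a large integer $L$, consider the generating function
$$H(x,x')=\tfrac12(x'-x)^2+\chi(x'-x)V(x').$$
Here $\chi$ is a smooth cutoff, equal to $1$ on $[-L,L]$ and to $0$ outside $[-L-L_0,L+L_0]$. If $L_0$ is large in terms of $V$ alone, we can choose $\chi$ so that
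$$-\partial_1\partial_2H=1+\chi''V+\chi'V'\ge\tfrac12 .$$
The equations $y=-\partial_1H$ and $y'=\partial_2H$ then define a smooth exact twist map $f$. It equals $f_\varphi$ for $|y|\le L$, and it equals $(x+y,y)$ for $|y|\ge L+L_0$.

On an invariant graph, the map $x\mapsto x'$ lifts a circle homeomorphism, so $x'-x$ oscillates by less than $1$. An essential invariant curve meeting the band $\{|y|\le L-1\}$ would therefore lie in $\{|y|\le L\}$. It would then be $f_\varphi$-invariant, which is impossible.

So this band lies in an essential instability region $Z\subset\{|y|<L+L_0\}$. The region $Z$ contains the disjoint sets $K+(0,k)$ for $|k|\le L-2$, and the torsion vanishes on them. They fill a proportion of $Z$ that is at least
$$\frac{(2L-3)\,|K|}{2L+2L_0}.$$
This exceeds $1-\varepsilon$ for large $L$. ∎

## 6. Proof of Theorem B

The first lemma is a form of the dynamical criterion for Green bundles; compare [Ar].

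**Lemma 5.** *Let $z\in\mathcal G$ and $i\in\mathbb Z$. Then $|S^i_t|\to\infty$ along every sequence of times $t\to\pm\infty$ on which $f^t(z)$ stays bounded.*

*Proof.* By symmetry, take $i=0$ and $t\to+\infty$. Put $S=S^0$ and $J=S^{-1}$. Both are positive for $t\ge1$, and the Wronskian gives
$$\frac{J_t}{S_t}-\frac{J_{t+1}}{S_{t+1}}=\frac{\alpha_0}{\alpha_tS_tS_{t+1}} .$$
These positive terms are summable, so $\alpha_tS_tS_{t+1}\to\infty$. By (1), $\alpha_tS_{t+1}\le q_tS_t$. Hence $q_tS_t^2\to\infty$, while $q_t$ is bounded along the given sequence. ∎

**Lemma 6.** *Let $z\in\mathbb A$ be positively recurrent. Let $\gamma:[-1,1]\to\mathbb R^2$ be a $C^1$ arc such that $\gamma(0)$ lifts $z$, and put $x_t(s)=p_1F^t(\gamma(s))$. Assume that:*

1. *$x_t'(s)>0$ for all $t\ge1$ and all $s$;*
2. *for almost every $s$, we have $x_t'(s)\to\infty$ along every sequence $t\to+\infty$ on which the second coordinate of $F^t(\gamma(s))$ is bounded.*

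*Then $z\in\mathcal I(f)$.*

*Proof.* We use two consequences of the twist condition.

* Uniformly in $x$, we have $p_1F(x,y)-x\to\pm\infty$ and $p_1F^{-1}(x,y)-x\to\mp\infty$ as $y\to\pm\infty$.
* If two distinct orbits $(x_t)$ and $(w_t)$ agree at time $t$, then their differences at times $t-1$ and $t+1$ are non-zero and have opposite signs.

Write $\zeta_t=x_t(0)$. Choose $n_k\to\infty$ and integers $m_k$ such that $F^{n_k}(\gamma(0))-(m_k,0)\to\gamma(0)$. Put $x^k_t(s)=x_{n_k+t}(s)-m_k$. For fixed $t$, we have $x^k_t(0)\to\zeta_t$, and $x_t^k$ is increasing for large $k$.

**Step 1: for each $t$, $x^k_t(\pm1)\to\pm\infty$.** Suppose that $x_t^k(1)$ is bounded along a subsequence. For $s\in[0,1]$, the numbers $x^k_t(s)$ are then bounded, and the numbers $x^k_{t\pm1}(s)\ge x^k_{t\pm1}(0)$ are bounded below. By the first fact above, the second coordinate of $F^{n_k+t}(\gamma(s))$ is bounded.

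Assumption 2 and Fatou's lemma now give
$$x^k_t(1)-x^k_t(0)=\int_0^1x'_{n_k+t}(s)\,ds\to\infty ,$$
a contradiction. The other endpoint is treated in the same way.

**Step 2: for every orbit $w$, the sequence $w-\zeta$ changes sign at most once.** Suppose that $i<m<j$ and
$$w_i<\zeta_i,\qquad w_m>\zeta_m,\qquad w_j<\zeta_j .$$
The opposite pattern is symmetric. For large $k$, these inequalities still hold with $x^k(0)$ in place of $\zeta$. By Step 1, we also have $x^k_t(1)>w_t$ for $i\le t\le j$.

Let $s\in(0,1)$ be the least parameter such that $x^k_t(s)\ge w_t$ for all $t\in[i,j]$. Equality holds at some time, but not at $i$ or $j$. This contradicts the second fact above.

**Step 3: the translates of $\zeta$ are ordered.** A *translate* of $\zeta$ is a sequence $(\zeta_{t+n}+m)_t$ with $n,m\in\mathbb Z$. Step 2 holds for every translate.

For two translates $\zeta'$ and $\zeta''$, recurrence gives $(\zeta'-\zeta'')_{t+n_k}\to(\zeta'-\zeta'')_t$. If their difference took both signs, it would therefore change sign infinitely often. Hence $\zeta'\le\zeta''$ or $\zeta''\le\zeta'$.

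**Step 4: separating the ends.** Say that an orbit $w$ *crosses $\zeta'$ upward* if $w-\zeta'$ is negative at some time and positive at a later time. By Step 2, we then have $w\le\zeta'$ in the far past and $w\ge\zeta'$ in the far future. Define downward crossing similarly.

Let $O^+$ and $O^-$ be the sets of points of $\mathbb A$ whose orbits cross some translate of $\zeta$ upward and downward, respectively. Both are open and invariant.

They are disjoint. Indeed, suppose that $w$ crosses $\zeta'$ upward and $\zeta''$ downward.

* If $\zeta'\le\zeta''$, then $w\le\zeta'\le\zeta''\le w$ in the far past.
* If $\zeta''\le\zeta'$, then $w\le\zeta''\le\zeta'\le w$ in the far future.

In both cases $w$ and $\zeta'$ agree at two consecutive times. So $w=\zeta'$, which is absurd.

If $w_1-w_0>\zeta_1-\zeta_0+1$, then $w$ crosses some translate $\zeta+m$ upward. So $O^+$ contains a neighbourhood of the upper end of $\mathbb A$. By the twist condition, it also contains the open vertical half-line above $z$. Similarly, $O^-$ contains a neighbourhood of the lower end and the open half-line below $z$.

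Let $V$ be the component of $O^-$ that contains a neighbourhood of the lower end. Let $W$ be the component of $\mathbb A\setminus\overline V$ that contains a neighbourhood of the upper end. The set $W$ is open, invariant, bounded below, and equal to the interior of its closure. It is homeomorphic to $\mathbb A$, because after adding the upper end it becomes a complementary component of a continuum in the sphere.

Birkhoff's theorem [H, Ch. I] states that the frontier of such a set is an invariant Lipschitz graph. The two half-lines at $z$ lie in $V$ and $W$ respectively, so $z$ belongs to this frontier. ∎

**Proof of Theorem B(1).** By Lemma 1, it suffices to show that the closed set $\mathcal G$ has no interior point in the open set $U\setminus\mathcal I(f)$.

Suppose that it has one. By Poincaré's theorem, the interior of $\mathcal G$ then contains a recurrent point $z\in U\setminus\mathcal I(f)$. Let $\gamma$ lift a short vertical segment in $\mathcal G$, centred at $z$ and oriented upward.

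For each $s$, the sequence $x_t'(s)$ is a positive multiple of $S^0_t$. So assumption 1 of Lemma 6 holds by the definition of $\mathcal G$, and assumption 2 holds by Lemma 5. Hence $z\in\mathcal I(f)$, a contradiction. ∎

**Proof of Theorem B(2).** Replace $U$ by the finite union of its iterates. Let $\Lambda$ be the set of Oseledets-regular points of $U\cap\mathcal G$ with positive exponent. By Lemma 1, it suffices to prove that $|\Lambda|=0$.

Suppose that $|\Lambda|>0$. Normalized area on $\Lambda$ is then a compactly supported, absolutely continuous, hyperbolic invariant measure of a $C^2$ diffeomorphism. We use two standard results about such measures; see [P], [L] and [LY, Corollary 6.1.4].

* There are at most countably many ergodic components, up to a null set. In particular, the orbit closure of almost every point of $\Lambda$ has positive area.
* Almost every point of $\Lambda$ is an interior point of a $C^1$ unstable arc, whose tangent vectors tend to $0$ under backward iteration. The conditional measures on these arcs are equivalent to length. So the arc can be chosen with almost all of its points in $\Lambda$.

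Choose a recurrent point $z$ with both properties, and let $\gamma$ lift its arc. The arc lies in the compact invariant set $\overline\Lambda\subset\mathcal G$. For each $s$, the sequence $J_t=x_t'(s)$ is a non-zero Jacobi field that tends to $0$ as $t\to-\infty$.

We claim that $J$ has constant strict sign. Otherwise, after replacing $J$ by $-J$ if necessary, we have $J_i>0\ge J_{i+1}$ for some $i$. Let $S$ be the Jacobi field with $S_i=1$ and $S_{i+1}=0$. It is positive for $t\le i$, and by Lemma 5 it tends to $\infty$ as $t\to-\infty$. The Wronskian identity
$$\alpha_t(J_tS_{t+1}-J_{t+1}S_t)=-\alpha_iJ_{i+1}\ge0$$
gives $J_t\ge J_iS_t$ for $t\le i$. This contradicts $J_t\to0$, and proves the claim.

By continuity in $s$, we can therefore orient $\gamma$ so that assumption 1 of Lemma 6 holds.

For almost every $s$, the point $\gamma(s)$ projects into $\Lambda$, and $\gamma'(s)$ spans its unstable Oseledets direction. Hence $J_t+J_{t+1}\to\infty$ as $t\to+\infty$. By (1), $J_{t+1}\le(q_t/\alpha_t)J_t$, and $q_t/\alpha_t$ is bounded on $\overline\Lambda$. So $J_t\to\infty$, which gives assumption 2.

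By Lemma 6, the point $z$ lies on an invariant Lipschitz graph. Its orbit closure therefore has zero area, contrary to the choice of $z$. ∎
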